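# CMC foliations of future ends by continuation from a barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gerhardt's theorem that a future end with a mean curvature barrier, and with timelike Ricci curvature bounded below, carries a smooth constant mean curvature (CMC) time function. We modify the CMC equation near one barrier so that this barrier becomes a solution, and then increase the curvature parameter. The solutions sweep out the future of the barrier, and they are CMC once they leave the modified region. No existence theorem for hypersurfaces of prescribed mean curvature is used, and the gradient estimate is proved in full.

## 1. The theorem and earlier work

Let $N=(a,b)\times S$, where $S$ is a closed connected $n$-manifold, carry the smooth Lorentzian metric

$$\bar g=e^{2\psi}\bigl(-dt^2+\sigma_{ij}(t,x)\,dx^idx^j\bigr),\tag{1}$$

with $\partial_t$ future directed. Every spacetime with a compact Cauchy hypersurface has this form.

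Call a smooth function $u:S\to(a,b)$ *spacelike* if its graph is spacelike, that is, if $|Du|_\sigma<1$. Let $\nu$ be the future unit normal of the graph, and put $AX=-\bar\nabla_X\nu$ and $H=\operatorname{tr}A$. This is the sign convention of [G4]. We write $H[u]$ for $H$ regarded as a function on $S$.

Fix a future end $N_+=\{t\ge w_0(x)\}$, where $w_0$ is spacelike, for example constant. The hypotheses are:

* **(R)** There is $\Lambda\ge0$ such that $\overline{\mathrm{Ric}}(\xi,\xi)\ge-\Lambda$ for all unit timelike vectors $\xi$ on $N_+$.
* **(B)** There are spacelike functions $w_k$, $k\geq1$, with $\min w_k\to b$ and $\min H[w_k]\to\infty$.

Condition (B) is the future mean curvature barrier condition of [G4], after passing to a subsequence. The barriers there are closed achronal spacelike hypersurfaces. These are graphs, because their projection to $S$ is an injective local diffeomorphism with compact image.

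**Theorem** (Gerhardt [G4]). *Assume (R) and (B). Let $\tau_0$ be any number with $\tau_0>\sqrt{n\Lambda}$ and $\tau_0\ge\max H[w_0]$. Then there is a smooth family of spacelike functions $u_\tau\ge w_0$, $\tau_0\le\tau<\infty$, such that*

$$H[u_\tau]=\tau,\qquad \partial_\tau u_\tau>0,\qquad \lim_{\tau\to\infty}\min u_\tau=b .$$

*The graphs with $\tau>\tau_0$ foliate the future end $\tilde N_+=\{t>u_{\tau_0}(x)\}$, and $\tau$ is a smooth time function on $\tilde N_+$ with timelike gradient.*

### The known proof

The case $\Lambda=0$ is in [G1, G3]. The simplest proof of the general case that I know is that of [G4], which has four parts.

1. The leaves are obtained one at a time from the existence theorem for hypersurfaces of prescribed mean curvature between barriers. That theorem requires a gradient estimate together with either a fixed point argument (Gerhardt [G1], Bartnik [B]) or long-time existence and convergence of a curvature flow (Gerhardt [G2], following Ecker and Huisken [EH]).
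2. The leaves are ordered using the Lorentzian distance, maximizing geodesics, the absence of focal points and the Raychaudhuri equation.
3. Uniqueness is deduced from a second use of the existence theorem. Ordering, uniqueness and a priori estimates then show that the leaves vary continuously and fill the end.
4. The implicit function theorem and the maximum principle show that $\tau$ is a smooth time function.

### What is new

The proof is new, not the statement. We solve

$$H=\tau+f,$$

where an explicit function $f\ge0$ makes one barrier an exact solution. To the future of that barrier, $f$ is nonincreasing in time and vanishes outside a thin collar. The argument of part 4, with the gradient estimate, then *constructs* the foliation, already smooth and ordered. Comparison with the slices $\{t=\mathrm{const}\}$ shows that it fills the end. This removes the fixed point argument or flow from part 1, and it removes parts 2 and 3 entirely.

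The other ingredients are known. Deforming a given CMC slice by the implicit function theorem is classical [CB, MT], and the proof that $\partial_\tau u_\tau>0$ is the one in [G4]. Monotonicity of the prescribed curvature in timelike directions appears as a hypothesis in [EH]. The gradient estimate is a shortened form of the maximum principle arguments of [B] and [G2], with essentially the test function of [G2].

### Standard facts used

Besides the Gauss–Weingarten and Codazzi equations, we use three facts.

**Touching.** In local coordinates,
$$H[u]=-P^{ij}(x,u,Du)\,\partial_i\partial_ju+Q(x,u,Du),$$
where $P$ and $Q$ are smooth and $P$ is positive definite for $|Du|_\sigma<1$. The second derivative test therefore gives, for spacelike $u$ and $w$,

$$u\le w,\quad u(x)=w(x)\quad\Longrightarrow\quad H[u](x)\ge H[w](x).\tag{2}$$

**Variation of $H$.** Under a deformation with velocity $\phi\nu$,

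$$\dot H=-\Delta\phi+\bigl(|A|^2+\overline{\mathrm{Ric}}(\nu,\nu)\bigr)\phi .\tag{3}$$

**Elliptic theory** [GT, Chapter 6 and Theorem 13.6]. On a closed manifold, $-\Delta+q:C^{k+2,\gamma}\to C^{k,\gamma}$ is invertible if $q$ is smooth and positive and $0<\gamma<1$. The $C^{2,\gamma}$ solutions of a quasilinear elliptic equation with smooth coefficients are smooth. They satisfy uniform interior bounds in every $C^k$ as long as $(x,u,Du)$ stays in a compact subset of the region of ellipticity.

## 2. Two lemmas

Fix $f\in C^\infty(N)$. We consider spacelike solutions of

$$H[u](x)=\tau+f(u(x),x).\tag{$E_\tau$}$$

**Lemma 1.** *Consider a sequence of solutions for which $\tau$ is bounded and the graphs lie in a compact set $\Omega\subset N$. Then a subsequence converges smoothly to a spacelike solution.*

*Proof.* Put $v=dt(\nu)=e^{-\psi}(1-|Du|_\sigma^2)^{-1/2}$. By elliptic theory and the Arzelà–Ascoli theorem, it suffices to bound $v$. All constants below depend only on $\bar g$, $\Omega$, $f$ and the bound for $\tau$.

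Regard $u$ as the restriction of $t$ to the graph. Let $\nabla$, $\Delta$ and $|\cdot|$ refer to the induced metric, and let $e_i$ be an orthonormal tangent frame. Since $\bar\nabla t=\nabla u-v\nu$,

$$v^2=|\nabla u|^2+e^{-2\psi}.\tag{4}$$

Thus $v$ has a positive lower bound, and $\nu$ and the $e_i$ have length $O(v)$ in the Riemannian metric $\bar g+2e^{2\psi}dt^2$. Hence any fixed covariant $k$-tensor on $N$, evaluated on these vectors, is $O(v^k)$.

Let $T=\bar\nabla^2t$. The Gauss–Weingarten equations $\bar\nabla_{e_i}e_j=\nabla_{e_i}e_j-A_{ij}\nu$ and $\bar\nabla_{e_i}\nu=-A_{ij}e_j$ give, summing over repeated indices,

$$u_{ij}=T_{ij}-vA_{ij},\qquad v_i=T(e_i,\nu)-A_{ij}u_j,$$

$$\Delta v=v|A|^2-2A_{ij}T_{ij}-H\,T(\nu,\nu)+(\bar\nabla_{e_i}T)(e_i,\nu)-A_{ij;i}\,u_j .$$

Here $H=\tau+f$ is bounded, and the Codazzi equation gives $A_{ij;i}=df(e_j)-\overline{\mathrm{Ric}}(e_j,\nu)=O(v^2)$. Writing $p=|\nabla\log v|$, we obtain

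$$\Delta u\ge-Cv^2,\qquad p\le|A|+Cv,\qquad \Delta\log v\ge|A|^2-p^2-Cv|A|-Cv^2 .$$

With $d=|A|-p\ge-Cv$, we have
$$|A|^2-p^2-Cv|A|=(d^2-Cvd)+p\,(2d-Cv)\ge-\tfrac14C^2v^2-3Cvp .$$
Therefore
$$\Delta\log v\ge-C'(vp+v^2).$$

Let $\lambda\ge1$ and $E=\exp\bigl(\lambda(u-\min_\Omega t)\bigr)\ge1$. At a maximum point of $\log v+E$ we have $p=\lambda E|\nabla u|\le\lambda Ev$, and so

$$0\ge\Delta\log v+\lambda E\,\Delta u+\lambda^2E|\nabla u|^2\ge\lambda E\bigl(\lambda|\nabla u|^2-C''v^2\bigr),$$

with $C''\ge1$ independent of $\lambda$. Take $\lambda=2C''$. Then $|\nabla u|^2\le v^2/2$ at that point, so $v^2\le2e^{-2\psi}$ there by (4). Since $E$ is bounded, $v$ is bounded everywhere. ∎

A *branch* is a smooth family of spacelike solutions $u_\tau$ of $(E_\tau)$, with $\tau$ in an interval, such that $\partial_\tau u_\tau>0$. On the graph of a solution, put

$$q=|A|^2+\overline{\mathrm{Ric}}(\nu,\nu)-df(\nu).$$

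**Lemma 2.**

*(i) A solution $u$ of $(E_s)$ with $q>0$ lies on a branch defined for all $\tau$ near $s$. For $\tau$ near $s$, this branch gives the only solution of $(E_\tau)$ that is $C^{2,\gamma}$-close to $u$.*

*(ii) Suppose that, as $\tau$ approaches a finite endpoint of its interval, a branch stays in a compact subset of $N$ and satisfies $q\ge\delta$ for some constant $\delta>0$. Then it extends past that endpoint.*

*Proof.* (i) The map $G(u)=H[u]-f(u,\cdot)$ is smooth from an open subset of $C^{2,\gamma}(S)$ to $C^{0,\gamma}(S)$. A variation $\eta$ of $u$ moves the graph with velocity $\eta\,\partial_t$. Its normal part is $\rho\eta\,\nu$, where $\rho=-\bar g(\partial_t,\nu)>0$. At a solution the tangential part contributes nothing, because $H-f$ is constant on the graph. So (3) gives

$$DG(u)\,\eta=(-\Delta+q)(\rho\eta),$$

which is invertible. The implicit function theorem yields a locally unique curve $u_\tau$ with $G(u_\tau)=\tau$, and $q$ remains positive for $\tau$ near $s$. Each $u_\tau$ is smooth. Applying the same argument at each $u_\tau$ in every $C^{k+2,\gamma}$ shows that the family is smooth in $(\tau,x)$.

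Differentiating $G(u_\tau)=\tau$ gives $(-\Delta+q)\phi=1$ for $\phi=\rho\,\partial_\tau u_\tau$. At a minimum of $\phi$ we get $q\phi\ge1$, so $\phi>0$ everywhere.

(ii) By monotonicity and Lemma 1, $u_\tau$ converges smoothly at the endpoint to a spacelike solution with $q\ge\delta$. By the uniqueness in (i), the branch through this limit extends the given one. ∎

By (i) and connectedness, two branches with $q>0$ that agree at one value of $\tau$ agree on their common interval. We may therefore speak of maximal branches below.

## 3. Proof of the theorem

**Step 1: make a barrier into a solution.** Fix $s>\sqrt{n\Lambda}$. By (B), choose a barrier $w>w_0$ with $h:=H[w]-s\ge1$. Let $\chi:\mathbb R\to\mathbb R$ be smooth and nondecreasing, with $\chi(y)=0$ for $y\le0$ and $\chi(y)=y$ for $y\ge1$. Define

$$r=t-w(x),\qquad f=\chi\bigl(h(x)-Kr\bigr)\ge0,$$

where the constant $K$ is chosen as follows.

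Since $w$ is spacelike, $dr$ is timelike on some compact collar $\{0\le r\le\varepsilon\}$. Take $K$ so large that $K\varepsilon>\max h$ and that $dr-K^{-1}dh$ is also timelike on the collar. This covector is positive on $\partial_t$, hence on every future timelike vector. It follows that:

* $f=h$ on $\{r=0\}$, so $w$ solves $(E_s)$;
* $f=0$ on a neighbourhood of $\{r\ge\varepsilon\}$;
* $df(\xi)\le0$ for every future timelike vector $\xi$ on $\{r\ge0\}$.

By (R) and $|A|^2\ge H^2/n$, every solution $u\ge w$ of $(E_\tau)$ with $\tau\ge s$ therefore satisfies

$$q\ge s^2/n-\Lambda>0.\tag{5}$$

**Step 2: increase $\tau$.** By (5) and Lemma 2(i), there is a maximal branch $(u_\tau)_{s\le\tau<\beta}$ with $u_s=w$. Suppose that $\beta<\infty$. Choose a barrier $w_k>w+\varepsilon$ with $H[w_k]>\beta$.

The branch starts below $w_k$ and cannot reach it. Indeed, at a first point of contact we would have $f=0$, and (2) would give
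$$\tau=H[u_\tau]\ge H[w_k]>\beta.$$
So $w\le u_\tau<w_k$ for all $\tau\in[s,\beta)$. By (5) and Lemma 2(ii), the branch extends past $\beta$, a contradiction. Hence $\beta=\infty$.

**Step 3: the branch escapes and becomes CMC.** Let $m=m(\tau)=\min u_\tau$, attained at $x$. The constant function $m$ touches $u_\tau$ from below, so (2) gives

$$H[m](x)\ge H[u_\tau](x)\ge\tau .$$

The mean curvature of the slices $\{t=\mathrm{const}\}$ is bounded on each compact slab $[\min w,b']\times S$ with $b'<b$. Hence $m(\tau)\to b$ as $\tau\to\infty$. In particular, there is $\tau_1>\tau_0$ such that $u_\tau>w+\varepsilon$ for $\tau\ge\tau_1$. There $f$ vanishes, so

$$H[u_\tau]=\tau\qquad\text{for all }\tau\ge\tau_1 .$$

**Step 4: reach the prescribed value $\tau_0$.** This step is needed only for the explicit range of $\tau$. Keep the leaves with $\tau\ge\tau_1$ and regard them as a branch for $f\equiv0$.

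A backward extension of this branch within $(\tau_0,\infty)$ stays above $w_0$, since at a first point of contact (2) would give $\tau_0\ge H[w_0]\ge\tau$. So it satisfies $q\ge\tau_0^2/n-\Lambda>0$, and $w_0<u_\tau\le u_{\tau_1}$ for $\tau\le\tau_1$. By Lemma 2(ii), the maximal such extension continues past its left endpoint. That endpoint must therefore be $\tau_0$, and the branch is defined on $[\tau_0,\infty)$.

**Step 5: the time function.** Since $\partial_\tau u_\tau>0$ and $\min u_\tau\to b$, the map $(\tau,x)\mapsto(u_\tau(x),x)$ is a diffeomorphism from $(\tau_0,\infty)\times S$ onto $\tilde N_+$. Thus $\tau$ is a smooth function on $\tilde N_+$ with $\partial_t\tau>0$. Its level sets are the spacelike graphs of the $u_\tau$, which have mean curvature $\tau$. Hence its gradient is timelike, and it increases along future directed causal curves. ∎

## 4. Complements

The proof above does not use this section.

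**Ordering and uniqueness.** Under (R) and (B), these now follow from the construction. Let $u\ge w_0$ be spacelike with constant mean curvature $s>\sqrt{n\Lambda}$, and let $z$ be spacelike with $H[z]\le s$. We claim that $z\le u$.

Steps 2 and 3, with $w=u$ and $f\equiv0$, give a CMC branch with $u_s=u$ and $\min u_\tau\to b$. Let $\tau\ge s$ be the least value with $z\le u_\tau$. If $\tau>s$, the two graphs touch, and (2) gives $s\ge\tau$, a contradiction. This proves the claim. In particular, $N_+$ contains at most one spacelike graph of each constant mean curvature $s>\sqrt{n\Lambda}$.

**Volume decay.** A second, independent theorem of [G4] concerns a future end whose slices $S_c=\{t=c\}$ have $H\ge0$ and volume $|S_c|\to0$ as $c\to b$. It states that $|M_k|\to0$ for any spacelike achronal hypersurfaces $M_k$ with $\inf_{M_k}t\to b$. For completeness we recall Gerhardt's argument, which is already short.

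Write the metric in the form (1) using this time function, and let $J(t,x)$ be the volume density of the slices. Then $\partial_tJ=-e^\psi HJ\le0$. A spacelike achronal hypersurface $M\subset\{t\ge c\}$ is the graph of a function $u$ over an open set $U\subset S$, so

$$|M|=\int_U\sqrt{1-|Du|_\sigma^2}\;J(u(x),x)\,dx\le\int_SJ(c,x)\,dx=|S_c| .$$

This proves the statement. If (R) and (B) also hold, the CMC leaves eventually lie in the future of each $S_c$, so their volumes tend to zero.
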